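\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{\vspace{-1cm}A Simpler Proof for Powers of Paths in Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The vertices of any tournament can be listed so that each sends an edge to the next. If we ask that each vertex send edges to the next $k$, a list $x_0,\dots,x_\ell$ of distinct vertices with this property is called the \emph{$k$-th power of a path of length $\ell$}. For $k\ge2$ we can no longer hope to use every vertex. Write $\ell(n,k)$ for the greatest length that can be attained in all $n$-vertex tournaments.

The study of this function was begun by Yuster \cite{Y}, who obtained $\ell(n,2)\ge n^{0.295}$. For fixed $k$, Gir\~ao \cite{G} reached $n^{1-o(1)}$, and Kor\'andi and Scott \cite{KS} reached a linear bound. Dragani\'c, Munh\'a Correia and Sudakov \cite{DMS} then proved that $\ell(n,k)\ge n/2^{6k+7}$, which is tight up to the constant in the exponent. The simplest proof we know of is in the later joint paper \cite{ten}, where the bound becomes $n/(k2^{4k+6})$. We give a simpler proof of the following statement, which implies both of these bounds.

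\begin{thm}\label{thm:main}
If $n\ge 2$ and $k\ge2$, then $\ell(n,k)\ge n/2^{3k+7}$.
\end{thm}

As in \cite{DMS,ten}, we move along an ordering with as many forward edges as possible, and repeatedly find a transitive $k$-set with many common out-neighbours a little further on. We cut the ordering into fixed blocks, as Gir\~ao, Kor\'andi and Scott \cite{GKS} do. The difference lies in how the $k$-set is found. The earlier proofs first extract a larger transitive set by a Ramsey-type theorem. They then run a K\H{o}v\'ari--S\'os--Tur\'an count over its $k$-subsets, using Jensen's inequality and estimates for binomial coefficients. We replace both stages by one short induction, Lemma~\ref{lem:main}, which picks the $k$ vertices directly.

The two averaging steps in this induction are borrowed from the book algorithm of Campos, Griffiths, Morris and Sahasrabudhe \cite{CGMS}, in the form given by Gupta, Ndiaye, Norin and Wei \cite{GNNW}. The splitting step comes from the classical argument for transitive subtournaments \cite{EM}. They combine easily because a transitive set on \emph{either} side of a vertex extends by that vertex, so we are free to keep the better side. The closest earlier statement we know is \cite[Lemma 2.4]{GKS}, which is quantitatively weaker and is proved by dependent random choice.

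\section{Proof of Theorem \ref{thm:main}}

Put $r=12\cdot2^k$ and $t=4^kr=12\cdot 8^k$, and consider any $n$-vertex tournament. If $n<t$, a single edge is long enough, so assume $n\ge t$. Fix an ordering of the vertices that maximizes the number of forward edges. Cut it into consecutive blocks $V_0,\dots,V_{m-1}$ of $t$ vertices each, where $m=\lfloor n/t\rfloor\ge n/(2t)$, and ignore the remainder. For $i+3<m$,
\begin{equation}\label{eq:order}
\text{each $u\in V_i$ has at least $t$ out-neighbours in $V_{i+1}\cup V_{i+2}\cup V_{i+3}$.}
\end{equation}
Otherwise $u$ would have more than $2t$ in-neighbours in these three blocks. Moving $u$ to the end of $V_{i+3}$ takes it past fewer than $4t$ vertices, so this move would increase the number of forward edges.

For vertex sets $U$ and $B\neq\emptyset$, let $d(U,B)$ be the number of edges from $U$ to $B$ divided by $|B|$. This is the average number of in-neighbours that a vertex of $B$ has in $U$. The next lemma holds in any tournament and does not involve the ordering.

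\begin{lem}\label{lem:main}
Let $0<p\le1$ and let $s\ge0$ be an integer. If $d(U,B)\ge p|U|+2^s-1$, then $U$ contains a transitive $s$-set with at least $p^s|B|$ common out-neighbours in $B$.
\end{lem}

\begin{proof}
We use induction on $s$. For $s=0$ take the empty set, and now let $s\ge1$. We may assume that every vertex of $U$ has at least $p|B|$ out-neighbours in $B$. Indeed, deleting a vertex with fewer lowers $d(U,B)$ by less than $p$, and so preserves the hypothesis.

Set $\theta=p|U|+2^s-1$. As $d(U,B)\ge\theta>0$, the set $U$ is nonempty. Let $d_y$ be the number of in-neighbours of $y$ in $U$. Since $(d_y-\theta)^2\ge0$,
\[
\sum_{v\in U}\ \sum_{y\in B:\,v\to y}(d_y-\theta)
=\sum_{y\in B}d_y(d_y-\theta)
\ge\theta\sum_{y\in B}(d_y-\theta)\ge0 .
\]
Choose $v\in U$ whose inner sum is nonnegative, and let $B'$ be its set of out-neighbours in $B$. Then $|B'|\ge p|B|$ and $d(U,B')\ge\theta$.

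Split $U\setminus\{v\}$ into the out-neighbours $U^+$ and the in-neighbours $U^-$ of $v$. We have
\[
d(U^+,B')+d(U^-,B')\ge\theta-1\ge\bigl(p|U^+|+2^{s-1}-1\bigr)+\bigl(p|U^-|+2^{s-1}-1\bigr),
\]
so the induction hypothesis applies to $(U^+,B')$ or to $(U^-,B')$. Thus one of $U^+,U^-$ contains a transitive $(s-1)$-set with at least $p^{s-1}|B'|\ge p^s|B|$ common out-neighbours in $B'$. Adding $v$ as its first or last vertex gives the required set.
\end{proof}

It remains to build the path. Let $U_0$ be any $r$ vertices of $V_0$. Suppose that an $r$-set $U_j\subseteq V_i$ has been chosen and that $i+3<m$. By \eqref{eq:order}, $U_j$ sends at least $rt/3$ edges to some block $B\in\{V_{i+1},V_{i+2},V_{i+3}\}$, so
\[
d(U_j,B)\ge r/3=|U_j|/4+2^k .
\]
Lemma~\ref{lem:main}, with $p=1/4$ and $s=k$, gives a transitive $k$-set $X_j\subseteq U_j$ with at least $t/4^k=r$ common out-neighbours in $B$. Let $U_{j+1}$ consist of $r$ of them, and repeat.

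The process ends with a set $U_j\subseteq V_i$ for which $i+3\ge m$. Each step advances by at most three blocks, so $i\le 3j$ and hence $m\le3(j+1)$. List the sets $X_0,\dots,X_{j-1}$, each in its transitive order, followed by the tail and head of any edge inside $U_j$. These sets lie in different blocks, and every vertex of each set sends an edge to every vertex of the next. Two vertices at distance at most $k$ in the list belong to the same set or to consecutive sets. The list is therefore the $k$-th power of a path, and its length is
\[
jk+1\ge j+1\ge\frac m3\ge\frac n{6t}=\frac{n}{72\cdot8^k}\ge\frac n{2^{3k+7}}. \tag*{$\square$}
\]

\begin{rem}
Other parameters in the same proof give $\ell(n,k)\ge n/(k^22^{2k+6})$. Look $2k$ blocks ahead instead of three, and take $p=\frac12(1-\frac1k)$, $r=k2^{k+2}$ and $t=2^{k+2}r$. The argument for \eqref{eq:order} gives each vertex at least $(2k-1)t/2$ out-neighbours in the next $2k$ blocks. So one of these blocks $B$ has $d(U_j,B)\ge(\frac12-\frac1{4k})r=pr+2^k$. Since $(1-\frac1k)^k\ge\frac14$, the lemma supplies at least $p^kt\ge r$ common out-neighbours. At the end $m\le2k(j+1)$, and the path has length at least $n/(4kt)$, as claimed.

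The authors of \cite{ten} ask for the optimal constant in the exponent. They show that it is at least $1$, and note that optimizing their proof bounds it by about $3.9$.\footnote{In \cite{GKS} the result of \cite{ten} is quoted with exponent $(2+o(1))k$. However, the explicit bound stated there, like the one proved in the arXiv version of \cite{ten}, has exponent $4k+O(\log k)$.} The bound above shows that it is at most $2$.
\end{rem}

\end{document}
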